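# Two nearly commuting generators can force a Cayley graph to be hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a connected Cayley graph on an arbitrary finite group is hamiltonian if it has commuting generators $a$ and $b$, such that $a$ has odd order greater than $1$ and $|\langle a,b\rangle:\langle a\rangle|\ge 12$. Marušič's Method extends this to many pairs for which $b$ only normalizes $\langle[a,b]\rangle$. We also find a hamiltonian cycle whenever the generating set contains an element of order at least $40$ together with its square. Hence, for each $d$, all but finitely many $d$-generated finite groups have a hamiltonian Cayley graph with at most $d+2$ generators.

## 1. Introduction

A well-known conjecture asserts that all connected Cayley graphs on finite groups are hamiltonian. Most of the known cases restrict the group, which is required to have prime-power order [18] (see also [11]), or a cyclic commutator subgroup of a special kind [6, 9, 15]. Others require very large valence [3, 5]. In general, there is a cycle through a fixed proportion of the vertices [10].

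A different approach allows any group, and assumes a relation between two of the generators. The classical example is:

**Theorem 1.1** (E. Rapaport-Strasser [17], cf. [16]). *If a finite group is generated by three involutions, two of which commute, then the corresponding Cayley graph is hamiltonian.*

Here the remaining generator is severely restricted. In our main theorem, the remaining generators may have any orders, and there may be any number of them.

**Theorem 1.2.** *Let $S$ generate a finite group $G$, and let $a,b\in S$. Let $N$ be the normal closure of $\gamma=[a,b]$ in $G$, and let $\omega$ be the number of distinct prime divisors of $|\gamma|$. Assume*

1. *$|a|$ is odd, and $a\notin N$,*
2. *$b^{-1}\gamma b=\gamma^r$, where $r+1$ is relatively prime to $|\gamma|$,*
3. *$N$ is nilpotent, and*
4. *$|\langle a,b\rangle N:\langle a\rangle N|\ge 156\,(2^\omega-1)+12$.*

*Then $\operatorname{Cay}(G;S)$ has a hamiltonian cycle.*

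When $|b|$ and $|\gamma|$ are odd, (2) says only that $b$ normalizes $\langle\gamma\rangle$. Taking $\gamma=e$ gives:

**Corollary 1.3.** *Suppose a generating set $S$ of a finite group $G$ contains commuting elements $a$ and $b$, such that $|a|$ is odd, $a\ne e$, and $|\langle a,b\rangle:\langle a\rangle|\ge12$. Then $\operatorname{Cay}(G;S)$ has a hamiltonian cycle.*

The theorem also applies to nilpotent groups of any class, whose order has any number of prime factors:

**Corollary 1.4.** *Let $S$ be a minimal generating set of a finite nilpotent group $G$ whose order has no prime factor less than $173$. If $[[a,b],b]=e$ for some distinct $a,b\in S$, then $\operatorname{Cay}(G;S)$ has a hamiltonian cycle.*

A variant of the construction treats an element and its square:

**Theorem 1.5.** *If a generating set $S$ of a finite group $G$ contains $x$ and $x^2$, where $|x|\ge40$, then $\operatorname{Cay}(G;S)$ has a hamiltonian cycle.*

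This bears on a weak form of the conjecture (see [13, 16]): how many generators does a group need in order to have a hamiltonian Cayley graph? Call this number $\zeta(G)$, and let $d(G)$ be the least size of a generating set. The conjecture predicts $\zeta(G)=d(G)$. Pak and Radoičić [16] proved $\zeta(G)\le\log_2|G|$, and Witte obtained a bound that is quadratic in $d(G)$ (see [13]).

**Corollary 1.6.** *Let $G$ be a nontrivial finite group.*

1. *If $|G|$ has no prime factor less than $41$, then $\zeta(G)\le d(G)+1$.*
2. *If $G$ has an element of order at least $40$, then $\zeta(G)\le d(G)+2$. For each value of $d(G)$, this covers all but finitely many groups.*

**Remark 1.7.** These results establish the conjecture for the generating sets described, on all finite groups. They settle neither the full conjecture nor the equality $\zeta(G)=d(G)$. Our argument needs $|a|$ to be odd in Corollary 1.3, and the numerical constants have not been optimized.

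The lifting part of the proof uses the idea of Morris's paper [15], which develops a method of Marušič [12]. One builds several hamiltonian cycles in a quotient, differing by local alterations, so that the primes dividing $|\gamma|$ cannot rule out all of them. We repeat this along a subnormal series, as in Witte [18] and Morris [14].

In [15] the quotient is abelian, and lifting theorems such as Alspach's [2] assume that the quotient graph has a hamiltonian cycle or path. Our quotient $G/N$ need not even be solvable, so a cycle in it must first be constructed. This is done by linking the cosets of $\langle a,b\rangle$. (Linking well-connected pieces is also the strategy of [3, 5] for dense graphs.)

The paper is organized as follows:

- §2 Preliminaries
- §3 Lifting with Marušič's Method
- §4 Linking the cosets of a subgroup
- §5 Proof of Theorem 1.2
- §6 Proof of Theorem 1.5

## 2. Preliminaries

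### 2.1. Conventions and notation

**Assumption 2.1.** Throughout, $S$ generates the finite group $G$, and $X=\operatorname{Cay}(G;S)$ is the graph on $G$ in which $g$ is adjacent to $gs^{\pm1}$ for all $s\in S$.

**Notation 2.2.**

- $[g,h]=g^{-1}h^{-1}gh$.
- For $L\le G$, the graph $L\backslash X$ has the right cosets of $L$ as vertices. It has an edge labelled $s$ from $Lg$ to $Lgs$, for each $s\in S\cup S^{-1}$.
- $[g](s_1,\dots,s_n)$ is the walk that starts at $g$ (or $Lg$) and follows the labels $s_1,\dots,s_n$. In such a list, exponents denote repetition, and $s^{-j}$ means $j$ steps labelled $s^{-1}$.

**Definition 2.3.** Suppose $L^-\trianglelefteq L\le G$, and $L/L^-$ is cyclic. The *voltage* of a closed walk $[g](s_1,\dots,s_n)$ in $L\backslash X$ is the image of $gs_1\cdots s_ng^{-1}$ in $L/L^-$.

**Remark 2.4.** Since $L/L^-$ is abelian, the voltage depends neither on the starting vertex nor on its representative. Reversing the walk inverts the voltage.

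Suppose a subwalk that starts at $Lh$ and has product $u$ is replaced by one that has the same ends and has product $u'$. By starting the closed walk at $Lh$, we see that its voltage is multiplied by $hu'u^{-1}h^{-1}$.

### 2.2. Factor Group Lemma and Marušič's Method

**Lemma 2.5** (Factor Group Lemma, cf. [19, §2.2]). *In the setting of Definition 2.3, suppose the voltage of a hamiltonian cycle $C$ of $L\backslash X$ generates $L/L^-$. Then repeating $C$ exactly $|L:L^-|$ times gives a hamiltonian cycle of $L^-\backslash X$. It contains every lift of every subpath of $C$.*

*Proof.* Successive visits to the fibre over a given vertex differ by left multiplication by the voltage. So each vertex of the fibre is visited once, and it is left along the same label as in $C$. ∎

In [15], three cycles suffice for two primes. The following version allows any number of primes. (When all the $d_i$ are equal, it is Kanold's classical bound for Jacobsthal's function.)

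**Lemma 2.6** (Marušič's Method). *Suppose*

- *$Z$ is a finite cyclic group whose order has at most $\omega$ distinct prime divisors,*
- *each of $d_1,\dots,d_\mu$ generates $Z$, where $\mu=2^\omega-1$, and*
- *$y\in Z$.*

*Then $y\prod_{i\in I}d_i$ generates $Z$, for some $I\subseteq\{1,\dots,\mu\}$.*

*Proof.* For each prime $p$ dividing $|Z|$, choose a complex character $\psi_p$ of order $p$, and let $f=\prod_p(1-\psi_p)$. Then $f(z)\neq0$ exactly when $z$ generates $Z$. Expanding the product gives
$$f=1\pm\chi_1\pm\dots\pm\chi_\nu,$$
where $\nu\le\mu$ and each $\chi_i$ is a nontrivial character.

Define an operator $D_i$ on functions by
$$(D_i\varphi)(z)=\varphi(zd_i)-\chi_i(d_i)\,\varphi(z).$$
It multiplies each character $\chi$ by the scalar $\chi(d_i)-\chi_i(d_i)$. Hence
$$(D_1\cdots D_\nu f)(y)=\prod_{i=1}^\nu\bigl(1-\chi_i(d_i)\bigr)\ne0 .$$
The left side is a linear combination of the values $f(y\prod_{i\in I}d_i)$, so one of these values is nonzero. ∎

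### 2.3. Facts from group theory

**Theorem 2.7** (Restricted Burnside problem, solved by Zelmanov; see [20]). *For all $d$ and $n$, there are only finitely many $d$-generated finite groups whose exponent divides $n$, up to isomorphism.*

**Lemma 2.8** (cf. [18, Lem. 4.1] and [14]). *Let $L$ be a nontrivial nilpotent subgroup of $G$ that is generated by $G$-conjugates of $\gamma$. Then $L$ has a proper normal subgroup $L^-$, such that*

- *$L^-$ is generated by a (possibly empty) set of $G$-conjugates of $\gamma$, and*
- *$L/L^-$ is generated by a single $G$-conjugate of $\gamma$.*

*Proof.* Choose conjugates $\gamma_1,\dots,\gamma_t\in L$ of $\gamma$ whose normal closure in $L$ is $L$, with $t$ minimal. Let $L^-$ be the normal closure of $\gamma_2,\dots,\gamma_t$ in $L$. Then $L/L^-$ is nontrivial, and is the normal closure of the image of $\gamma_1$. Maximal subgroups of a nilpotent group are normal, so this image generates $L/L^-$. ∎

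### 2.4. Proofs of Corollaries 1.4 and 1.6

**Proof of Corollary 1.4.** We verify the hypotheses of Theorem 1.2. Conditions (2) and (3) are clear, with $r=1$. Let $k$ be the index in (4). Since $N$ lies in the Frattini subgroup and $S$ is minimal, we have $a\notin N$ and $k>1$. In particular, (1) holds.

We claim that each prime $p$ dividing $|\gamma|$ also divides $k$. By projecting to the Sylow $p$-subgroup, we may assume for this purpose that $G$ is a $p$-group. If $k=1$, then $b\in\langle a\rangle N$, so $\gamma\in[N,G]$. Hence $N=[N,G]$, which forces $N$ to be trivial. This contradiction proves the claim.

Therefore $k\ge173^{\max(\omega,1)}\ge156(2^\omega-1)+12$. ∎

**Proof of Corollary 1.6.** Start with a generating set of size $d(G)$. In (1), adjoin the square of one of its elements. In (2), adjoin $x$ and $x^2$, where $|x|\ge40$. Then Theorem 1.5 applies. A group with no such $x$ has exponent dividing $39!$, so the last assertion follows from Theorem 2.7. ∎

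## 3. Lifting with Marušič's Method

Replacing $a$ and $b$ with their inverses does not change the graph. So we may write the relations in Theorem 1.2 in the following form.

**Assumption 3.1.** In this section, $a,b\in S$, $\gamma=aba^{-1}b^{-1}$, and $b\gamma b^{-1}=\gamma^r$, where $r+1$ is relatively prime to $|\gamma|$.

**Definition 3.2.** Suppose $g\gamma g^{-1}\in L\le G$. A hamiltonian cycle $C$ of $L\backslash X$ has a *switch* at $g$ if

- the six cosets $Lgb^ja^i$, with $i\in\{0,1\}$ and $j\in\{0,1,2\}$, are distinct, and
- either $C$ or its reverse contains both $[g](b,a,b^{-1})$ and $[gb^2](a)$.

The six cosets are the *vertices* of the switch. To *flip* the switch is to replace these two paths with $[g](a)$ and $[gb^2](b^{-1},a,b)$, respectively.

Flipping is the basic alteration of [15, Lem. 3.1], which is credited there to Durnberger and Marušič. We need it for subgroups $L$ that may not be normal.

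**Lemma 3.3.** *Flipping a switch at $g$ yields another hamiltonian cycle of $L\backslash X$. In the setting of Definition 2.3, the voltage is multiplied by $(g\gamma g^{-1})^{\pm(r+1)}$, where the sign depends only on the direction in which the switch is traversed.*

*Proof.* We have $a=\gamma\,bab^{-1}$, and $L$ contains the conjugates of $\gamma$ by both $g$ and $gb$. So
$$Lgbab^{-1}=Lga\qquad\text{and}\qquad Lgbab=Lgb^2a.$$
Thus each new path has the same ends as the one it replaces. The vertices $Lgb$ and $Lgba$ have merely moved from one path to the other, so the cycle is still hamiltonian.

Assume the switch is traversed forward. By Remark 2.4, the two replacements multiply the voltage by
$$g\cdot a\,(bab^{-1})^{-1}\cdot g^{-1}=g\gamma g^{-1}$$
and
$$gb^2\cdot(b^{-1}ab)\,a^{-1}\cdot b^{-2}g^{-1}=gb\gamma b^{-1}g^{-1}=g\gamma^rg^{-1}.$$
Reversing the direction inverts both factors. ∎

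**Proposition 3.4.** *Suppose*

- *the normal closure $N$ of $\gamma$ is nilpotent,*
- *$\mu=2^\omega-1$, where $|\gamma|$ has $\omega$ distinct prime divisors,*
- *$\overline\Sigma\subseteq G/N$ contains at least $\mu$ elements of each left coset of $\langle bN\rangle$, and*
- *a hamiltonian cycle of $N\backslash X$ has pairwise vertex-disjoint switches at the elements of $\overline\Sigma$.*

*Then $X$ has a hamiltonian cycle.*

*Proof.* Let $\Sigma$ be the preimage of $\overline\Sigma$ in $G$. For $L\le N$, put
$$\Sigma_L=\{\,g\in\Sigma\mid g\gamma g^{-1}\in L\,\}.$$
Call $L$ *good* if it is generated by $G$-conjugates of $\gamma$, and some hamiltonian cycle of $L\backslash X$ has a switch at every element of $\Sigma_L$. Then $N$ is good, and we want the trivial subgroup to be good. So it suffices to show that each nontrivial good subgroup $L$ has a good proper subgroup.

First, note that if $g,g'\in\Sigma_L$ and $Lg\ne Lg'$, then their switches in $L\backslash X$ are disjoint. Indeed, suppose $Lgb^ja^i=Lg'b^{j'}a^{i'}$. Projecting to $N\backslash X$ shows that $Ng=Ng'$ and $(i,j)=(i',j')$. Hence $Lg=Lg'$.

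Choose $L^-$ as in Lemma 2.8, and let $h\gamma h^{-1}$ generate $L/L^-$. There are elements $g_1,\dots,g_\mu$ of $\Sigma\cap h\langle b\rangle$ that are distinct modulo $N$. Since $b$ normalizes $\langle\gamma\rangle$, we have
$$g_i\langle\gamma\rangle g_i^{-1}=h\langle\gamma\rangle h^{-1}.$$
So $g_i\in\Sigma_L$, and Lemma 3.3 shows that flipping the switch at $g_i$ multiplies the voltage by a generator of $L/L^-$.

These $\mu$ switches are disjoint, so they can be flipped independently. By Lemma 2.6, some choice of flips makes the voltage generate $L/L^-$. Then Lemma 2.5 provides a hamiltonian cycle of $L^-\backslash X$.

Finally, let $g\in\Sigma_{L^-}$. Since $L^-\trianglelefteq L$ and $g_i\gamma g_i^{-1}\notin L^-$, we have $Lg\neq Lg_i$ for all $i$. So the switch at $g$ was not disturbed, and it lifts to a switch at $g$ in $L^-\backslash X$. Therefore $L^-$ is good. ∎

## 4. Linking the cosets of a subgroup

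**Definition 4.1.** Fix a subgroup $K$ of $G$.

- The left cosets of $K$ are called *blocks*.
- An edge of $X$ is *outer* if its ends lie in different blocks.
- A matching $F$ of outer edges is a *linkage* if each block contains an even number of its ends, and the multigraph that $F$ forms on the set of all blocks is connected.
- The ends of the edges of a linkage are its *terminals*.

We need a linkage whose terminals are spread out. The proof combines three known tools: averaging over the group, the alternating-tree argument of Haxell [7], and Jaeger's construction [8] of an eulerian subgraph from two spanning trees. Matroid versions of Haxell's theorem are due to Aharoni and Berger [1]. We include a direct proof of what is needed here.

**Proposition 4.2.** *Let $K\ne G$, and let "near" be a reflexive, symmetric relation on $G$. Suppose*

- *near vertices lie in the same block,*
- *each vertex is near at most $\alpha$ vertices,*
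- *whenever $u$ is near $v$, at most $\beta$ vertices are near $u$ or $v$, and*
- *$|K|\ge4(2\alpha+\beta)$.*

*Then there is a linkage in which no two distinct terminals are near each other.*

*Proof.* Let $q=|G:K|$, and let $E$ consist of a red copy and a blue copy of each outer edge. Call a subset of $E$ *independent* if each of its colour classes forms a forest on the set of blocks. Since $X$ is connected, this defines a matroid of rank $\rho=2(q-1)$.

Two elements of $E$ *clash* if an end of one is near an end of the other. In particular, each element clashes with itself and with the other copy of the same edge. A set is *clash-free* if no two distinct members clash.

**Step 1. Weights.** Fix a basis $B$. For $x\in E$, let $w(x)$ be the proportion of elements $g\in G$ with $x\in gB$. We have:

(a) The elements incident with any given vertex have total weight less than $4/|K|$.

(b) If $J$ is independent, then the elements outside $\operatorname{span}J$ have total weight at least $\rho-|J|$.

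For (a), the total is the same at every vertex, so it equals $2\rho/|G|$. For (b), each translate $gB$ is a basis, so at most $|J|$ of its elements lie in $\operatorname{span}J$.

**Step 2. There is a clash-free basis.** Suppose not. A *configuration* consists of a clash-free independent set $I$ of maximum size, and a sequence $x_1,\dots,x_t$ in $E$ (with $t\ge0$), subject to two conditions. To state them, let $Y_i$ be the set of elements of $I$ that clash with $x_i$, and let
$$I_i=I\smallsetminus(Y_1\cup\dots\cup Y_i).$$
For each $i$, we require that

(i) $x_i\notin\operatorname{span}I_{i-1}$, and

(ii) $x_i$ clashes with no element of $\{x_1,\dots,x_{i-1}\}\cup Y_1\cup\dots\cup Y_{i-1}$.

These conditions imply that the $x_i$ are distinct and lie outside $I$, and that the $Y_i$ are disjoint. So there are only finitely many configurations. Choose one whose *signature*
$$(|Y_1|,\dots,|Y_t|,\infty)$$
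is lexicographically least.

*Claim. No $Y_i$ is empty.*

Suppose $Y_i=\emptyset$. Then $I\cup\{x_i\}$ is clash-free, so the maximality of $|I|$ gives $x_i\in\operatorname{span}I$. By (i), there is some $j$ with $1\le j<i$, such that
$$x_i\in\operatorname{span}I_{j-1}\smallsetminus\operatorname{span}I_j .$$
Thus the unique circuit in $I_{j-1}\cup\{x_i\}$ contains some $y\in Y_j$.

Exchange $y$ for $x_i$. This gives a clash-free independent set $I'$ of the same size as $I$, and it does not change the span of any of $I_0,\dots,I_{j-1}$. By (ii), the element $x_i$ clashes with none of $x_1,\dots,x_j$. Hence $(I';x_1,\dots,x_j)$ is a configuration, with associated sets
$$Y_1,\ \dots,\ Y_{j-1},\ Y_j\smallsetminus\{y\}.$$
Its signature is smaller than the chosen one. This contradiction proves the claim.

Now let $Y=Y_1\cup\dots\cup Y_t$, and choose $y_i\in Y_i$ for each $i$. At most $2\alpha+\beta$ vertices are near an end of $x_i$ or $y_i$. For each other element of $Y$, at most $2\alpha$ vertices are near one of its ends. By (a), the elements that clash with a member of $\{x_1,\dots,x_t\}\cup Y$ therefore have total weight at most
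$$(2\alpha+\beta)\,|Y|\cdot\frac4{|K|}\le|Y| .$$
By (b), the elements outside $\operatorname{span}I_t$ have total weight at least
$$\rho-|I|+|Y|>|Y|.$$
So some $x_{t+1}$ satisfies (i) and (ii). Appending it decreases the signature, which is a contradiction.

**Step 3. Parity.** A clash-free basis consists of two edge-disjoint spanning trees $T_1$ and $T_2$ on the set of blocks. Pair up the blocks that have odd degree in $T_1$, and let $J$ be the sum, modulo $2$, of the paths in $T_2$ that join these pairs. Then $T_1\cup J$ is the required linkage. ∎

The next observation is the usual way of merging cycles across $4$-cycles, as in [17].

**Lemma 4.3.** *Let $F$ be a linkage. Suppose each block is partitioned into paths $P_1,\dots,P_\ell$ (where $\ell$ may depend on the block), such that*

- *the $2\ell$ ends of these paths are the terminals in the block,*
- *for each $i<\ell$, some $4$-cycle has an edge of $P_i$ and an edge of $P_{i+1}$ as opposite sides, and*
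- *these $2(\ell-1)$ chosen edges are distinct.*

*Then $X$ has a hamiltonian cycle that contains every edge of the paths, except perhaps the chosen edges.*

*Proof.* The paths and $F$ form a spanning union of disjoint cycles. Consider the given $4$-cycles one at a time. If the two chosen sides currently lie on different cycles, replace them with the other two sides, which merges those cycles. No cycle is ever split, so each block ends up inside a single cycle. Since $F$ connects the blocks, only one cycle remains. ∎

## 5. Proof of Theorem 1.2

Write $(i,j)$, with $i\in\mathbb Z_m$ and $0\le j<h$, for the vertices of the Cartesian product of an $m$-cycle and an $h$-vertex path. We call this graph a *cylinder*, and say that $(i,j)$ is in *column* $i$ and *row* $j$. A step $a$ increases $i$ by $1$, and a step $b$ increases $j$ by $1$.

**Lemma 5.1** (cf. Chen–Quimpo [4]). *Suppose $m\ge3$ is odd, $u$ is in row $0$ of a cylinder, and $v$ is in a different row. Then some hamiltonian path from $u$ to $v$ uses more than half of the edges of the first row, and more than half of the edges of the last row.*

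*Proof.* **Case 1.** *Assume there are only two rows.* Write $u=(0,0)$ and $v=(i,1)$. If $i=0$, use $(a^{m-1},b,a^{-(m-1)})$. Otherwise, by reflecting if necessary, we may assume that $i$ is odd and $1\le i\le m-2$. Then use
$$\bigl(a^{i+1},\,b,\,(a,b^{-1},a,b)^{(m-i-2)/2},\,a^{i+1}\bigr).$$
In both paths, every vertex is incident with an edge of its own row. Since $m$ is odd, each row therefore contributes more than $m/2$ edges.

**Case 2.** *The general case.* Let $v$ be in row $j$. Traverse rows $0,\dots,j-2$ completely, one after another, and then apply Case 1 to rows $j-1$ and $j$. Insert each later row by replacing an edge $(a^{\pm1})$ of the preceding row with $(b,a^{\mp(m-1)},b^{-1})$. ∎

In the next result, switches are taken with $\gamma=e$ and $L=\{e\}$.

**Proposition 5.2.** *Suppose*

- *$a,b\in S$ commute,*
- *$m=|a|$ is odd, and $m\ge3$,*
- *$\mu\ge0$ is an integer, and*
- *$k=|\langle a,b\rangle:\langle a\rangle|\ge156\mu+12$.*

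*Then $X$ has a hamiltonian cycle with pairwise vertex-disjoint switches at the elements of a set $\Sigma$, such that each left coset of $\langle b\rangle$ contains at least $\mu$ elements of $\Sigma$.*

*Proof.* Let $K=\langle a,b\rangle$. Each block consists of $k$ left cosets of $\langle a\rangle$, which we call its rows. Right multiplication by $b$ permutes the rows cyclically. For any vertex $v$ of the block, the coordinates $(i,j)=va^ib^j$, with $0\le j<k$, exhibit a cylinder that spans the block.

**Case 1.** *Assume $K\ne G$.*

Let $w=13\mu+1$, so $k\ge12w$. Divide each block into $\lceil k/w\rceil$ cells, each consisting of at most $w$ consecutive rows. Call two vertices near if they lie in the same cell. Proposition 4.2 applies with $\alpha=\beta=wm$, and gives a linkage that has at most one terminal in each cell.

Fix a block. Its terminals lie in distinct rows, and their number is positive, even, and less than
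$$\frac kw+1\le\frac{13k}{12w}.$$
The cyclic gaps between consecutive terminal rows add up to $k$. So one of these gaps exceeds $12w/13$, and hence exceeds $12\mu$. Therefore we may choose coordinates so that the terminals are $t_1,\dots,t_{2\ell}$, in increasing order of their rows, where

- $t_1=(0,0)$, and
- the row number of $t_2$ is greater than $12\mu$.

For $1\le i\le\ell$, let the $i$th *band* start with the row of $t_{2i-1}$ and end just before the row of $t_{2i+1}$. (The last band ends with row $k-1$.) For $i\ge2$, Lemma 5.1 provides a hamiltonian path $P_i$ of the $i$th band from $t_{2i-1}$ to $t_{2i}$.

The switches will be placed in the first band. Let
$$U=\bigl((b,a,b^{-1},a)^{(m-1)/2},\ b^2,\ a^{m-1},\ b,\ a^{-(m-1)},\ b\bigr).$$
Starting at $(0,0)$, this path visits every vertex of rows $0,1,2,3$, and then ends at $(-1,4)$. For
$$g=(0,0),\ (2,0),\ \dots,\ (m-3,0),$$
it contains both $[g](b,a,b^{-1})$ and $[gb^2](a)$, and the corresponding sets of six vertices are disjoint.

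Each repetition of $U$ is shifted one column to the left of the previous one. Since the set $\{0,2,\dots,m-3\}$ and its translates by $-1$ and $-2$ cover $\mathbb Z_m$, any three consecutive repetitions provide such an element $g$ in every column.

Let $P_1$ begin with $U^{3\mu}$. This covers rows $0,\dots,12\mu-1$ and enters row $12\mu$. Since $t_2$ is in a later row, Lemma 5.1 completes $P_1$ to a hamiltonian path of the first band that ends at $t_2$.

For $i<\ell$, the path $P_i$ uses more than half of the edges in the last row of its band. Also, $P_{i+1}$ uses more than half of the edges in the next row. So two of these edges are opposite sides of a $4$-cycle. All the chosen edges are distinct, because each band has at least two rows, and none of them belongs to $U^{3\mu}$.

Lemma 4.3 now gives a hamiltonian cycle that contains the path $U^{3\mu}$ of each block, in one direction or the other. So it has at least $\mu$ switches in every column of every block, and all of these are disjoint. Each left coset of $\langle b\rangle$ contains a column, so we are done.

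**Case 2.** *Assume $K=G$.*

Let $t_1=e$ and $t_2=b^{-1}$. Then $t_2$ is in row $k-1>12\mu$. Construct $P_1$ as in Case 1, with the entire cylinder as its band. The edge from $t_2$ to $t_1$ closes it to the required cycle. ∎

**Proof of Theorem 1.2.** Replace $a$ and $b$ with their inverses, so Assumption 3.1 holds, and let $\mu=2^\omega-1$. The images of $a$ and $b$ in $G/N$ commute. By (1) and (4), Proposition 5.2 applies to $\operatorname{Cay}(G/N;S)=N\backslash X$. The resulting cycle satisfies the hypotheses of Proposition 3.4, so $X$ has a hamiltonian cycle. ∎

## 6. Proof of Theorem 1.5

Let $K=\langle x\rangle$. We may assume $K\ne G$, since otherwise $(x^{|x|})$ is a hamiltonian cycle.

Declare each vertex $g$ to be near $gx^{-1}$, $g$, and $gx$. We may take $\alpha=3$ and $\beta=4$ in Proposition 4.2, and then $4(2\alpha+\beta)=40\le|K|$. So there is a linkage in which no two terminals are joined by an $x$-edge.

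Fix a block, and let $n=|x|$. Number the vertices of the block $0,1,\dots,n-1$ along its $x$-cycle, starting at a terminal. Vertices whose numbers differ by $1$ or $2$ are adjacent in $X$. List the terminals as
$$0=t_1<t_2<\dots<t_{2\ell},$$
and put $t_{2\ell+1}=n$.

For $1\le i\le\ell$, write
$$t=t_{2i-1},\qquad u=t_{2i},\qquad z=t_{2i+1}-1 .$$
Then $t+2\le u\le z-1$. Define a path $P_i$ as follows:

- visit $t,t+1,\dots,u-1$;
- continue upward through $u+1,u+3,\dots$, until reaching one of $z-1$ and $z$;
- move to the other one of these two vertices;
- descend in steps of $2$ until reaching $u$.

Then $P_i$ goes from $t_{2i-1}$ to $t_{2i}$, and its vertex set is $\{t,\dots,z\}$. It contains the two distinct edges $\{t,t+1\}$ and $\{z-1,z\}$.

For $i<\ell$, the edge $\{z-1,z\}$ of $P_i$ and the edge $\{z+1,z+2\}$ of $P_{i+1}$ are opposite sides of the $4$-cycle
$$z-1,\quad z,\quad z+2,\quad z+1 .$$
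Hence Lemma 4.3 provides a hamiltonian cycle in $X$. ∎
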